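\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lema}{Lemma}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Cov{\mathbf{Cov}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\va{\varepsilon}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\om{\omega}
\def\cL{{\cal L}}
\def\cA{{\cal A}}
\def\cP{{\cal P}}
\def\CP{\mathrm{CP}}
\def\TV{\mathrm{TV}}

\title{\bf Exact Regeneration for Additive Functionals of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regeneration blocks of a Harris ergodic Markov chain are in general only one-dependent. We show that they can be made exactly independent. Under the usual condition for a nondegenerate central limit theorem, the space-time increments of an additive functional between suitable random times equal $W_k+e_k-e_{k-1}$, where the $W_k$ are i.i.d.\ and the carry $e_k$ is independent of $W_1,\ldots,W_k$. Neither a one-step minorization nor any smoothness is needed, and $W_k,e_k$ inherit the polynomial and exponential moments of the blocks. The same holds for H\"older functions of an i.i.d.\ sequence. Unlike a Gaussian approximation, the representation preserves the limiting cumulant generating function near the origin.
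\\
AMS subject classifications: Primary 60J05, 60K05, secondary 60F10, 60F17, 60E07\\
Keywords: Markov chains, regeneration, one-dependence, infinite divisibility, strong approximation
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the structure of the sums
\[
S_n=f(X_0)+\ldots+f(X_{n-1}),
\]
where $(X_i)_{i\ge0}$ is a Markov chain on a general state space and $f$ takes values in $\R^d$.

A standard way to obtain limit theorems and exponential inequalities for $S_n$ is to cut the trajectory into blocks by the splitting technique of Nummelin \cite{Num} and Athreya and Ney \cite{AN}, and then to use results for independent summands. The technique starts from a minorization
\begin{equation}\label{small}
P^m(x,\cdot)\ge\delta\nu(\cdot),\qquad x\in C,
\end{equation}
where $\delta>0$ and $\pi(C)>0$. Every Harris ergodic chain with transition function $P$ and invariant law $\pi$ satisfies \eqref{small} for some $m$. In the simplest case the outcome is the following.

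\smallskip
\noindent{\bf Regeneration for strongly aperiodic chains.} {\it If \eqref{small} holds with $m=1$, there are random times $T_0<T_1<\ldots$ such that the vectors $(T_k-T_{k-1},\,S_{T_k}-S_{T_{k-1}})$, $k\ge1$, are i.i.d.}
\smallskip

For $m>1$ the blocks are only one-dependent, and the statement may fail for every choice of the times, even if the chain is uniformly ergodic and $f$ is bounded (see the Example in Section \ref{sec:proofs}). The difference between the two cases is discussed in \cite{BLL}. Because of it, several sharp results were first proved for $m=1$ only. Among them are the Bernstein inequality with the asymptotic variance of Adamczak and Bednorz \cite{AB}, who asked about the case $m>1$, and the Koml\'os--Major--Tusn\'ady approximation of Merlev\`ede and Rio \cite{MR}. Extensions have needed their own arguments, such as those of Chen \cite{Che} for limit theorems and of Lema\'nczyk \cite{Lem} for Bernstein's inequality.

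Here we remove the dependence itself. We show that for every $m$ the blocks become i.i.d.\ once a bounded number of coordinates, the \emph{carry}, is passed from each block to the next, and that the carry is independent of all the blocks already produced.

Let us describe the setting. The chain is Harris ergodic (aperiodic and positive Harris recurrent) on a standard Borel space, with an arbitrary initial law. We assume that $\pi|f|<\infty$ and $\pi f=0$. Let $s_0,s_1,\ldots$ be the sums of $f$ over the Nummelin blocks, whose definition is recalled in Section \ref{sec:exc}, and let $\bar\ell$ be the mean length of a block. Our only hypothesis is
\begin{equation}\label{clt}
\E|s_0|^2<\infty\quad\mbox{and}\quad
\Sigma=\bar\ell^{\,-1}\E\big(s_0s_0^T+s_0s_1^T+s_1s_0^T\big)\ \mbox{ is nonsingular.}
\end{equation}
For square integrable $f$ the first condition is equivalent to the central limit theorem for $S_n/\sqrt n$, and $\Sigma$ is the limiting covariance \cite{Che,BLL}.

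Points of $\R^{1+d}$ are written as $x=(x^0,x')$, where $x^0$ is the time coordinate. Below, $\Psi$ is any continuous nondecreasing function on $[0,\infty)$ with $\Psi(0)=1$ and $\Psi(s+t)\le\Psi(s)\Psi(t)$. A variable $Y\ge0$ \emph{has a $\Psi$-moment} if $\E\Psi(tY)<\infty$ for some $t>0$. The choice $\Psi(s)=(1+s)^p$ gives the $p$-th moment, and $\Psi(s)=\exp(s^\alpha)$ with $\alpha\in(0,1]$ gives the Orlicz norm $\psi_\alpha$.

\begin{theo}\label{thmA}
Assume \eqref{clt}. On an extension of the probability space there are finite random times $T_0\le T_1\le\ldots$ tending to infinity, and random vectors $(W_k)_{k\ge1}$, $(e_k)_{k\ge0}$ in $\R^{1+d}$, such that
\begin{equation}\label{main}
\big(T_k-T_{k-1},\;S_{T_k}-S_{T_{k-1}}\big)=W_k+e_k-e_{k-1},\qquad k\ge1,
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] The $W_k$ are i.i.d., with $W_1^0\ge1$, $\E W_1^0<\infty$, $\E W_1'=0$ and $\Cov W_1'=(\E W_1^0)\Sigma$.
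\item[(b)] The pair formed by $e_k$ and the future $(X_{T_k+j})_{j\ge0}$ is independent of $(W_1,\ldots,W_k)$, and its law does not depend on $k$.
\item[(c)] For some probability measure $\rho$, the conditional law of $e_k$ given this future lies between $\rho/2$ and $2\rho$.
\item[(d)] For every $\Psi$ and every seminorm $\|\cdot\|$ on $\R^{1+d}$, if the sum of $\|(1,f(X_j))\|$ over a Nummelin block has a $\Psi$-moment, then so do $\|W_1\|$, $\|e_0\|$ and $\max_{T_0\le n\le T_1}\|(n-T_0,S_n-S_{T_0})\|$.
\end{itemize}
\end{theo}

We deduce this from a theorem which also allows dependence of infinite range. Let $\om=(\om_0,\om_1,\ldots)$ be an i.i.d.\ sequence of \emph{letters} with law $Q$ on a standard Borel space $E$, and let $\vt$ be the shift. For a measurable $\xi\colon E^\N\to\R^{1+d}$ put $\Xi_n=\sum_{i<n}\xi(\vt^i\om)$. Assume that
\begin{itemize}
\item[(A1)] $\xi^0\ge1$ is integrable and depends on $\om_0$ only;
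\item[(A2)] for some $C_0$ and all $k\ge1$, $|\xi(\om)-\xi(\tilde\om)|\le C_0e^{-k/C_0}$ whenever $\om,\tilde\om$ have the same first $k$ letters;
\item[(A3)] $\E|\xi'|^2<\infty$, $\E\xi'=0$, and $\Sigma=\lim_n\Cov(\Xi_n')/(n\E\xi^0)$ is nonsingular.
\end{itemize}

\begin{theo}\label{thmB}
Assume (A1)--(A3). On an extension of the probability space there are finite random indices $0=\tau_0\le\tau_1\le\ldots$ tending to infinity, and random vectors $W_k,e_k$, such that
\[
\Xi_{\tau_k}-\Xi_{\tau_{k-1}}=W_k+e_k-e_{k-1},\qquad k\ge1,
\]
and (a)--(c) hold with $\vt^{\tau_k}\om$ as the future. Moreover, if $\|\cdot\|$ is a seminorm and a function $G(\om)\ge\|\xi(\om)\|$ has a $\Psi$-moment, then so do $\|W_1\|$, $\|e_0\|$ and $\max_{i<\tau_1}(\|\Xi_i\|+G(\vt^i\om))$.
\end{theo}

We give two consequences. The first rests on the independence in (b) and (c), and shows that the walk is an exact model of the sums at the scale of large deviations. The second illustrates how theorems on i.i.d.\ cycles pass to general chains.

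\begin{coro}\label{corLD}
Let the chain be stationary and geometrically ergodic, let $f$ be bounded and let $\Sigma$ be nonsingular. For all $\theta\in\R^d$ close to $0$, the number $\Lambda(\theta)=\limsup_n n^{-1}\log\E e^{\theta\cdot S_n}$ satisfies
\[
\E\exp\big(\theta\cdot W_1'-\Lambda(\theta)W_1^0\big)=1 .
\]
\end{coro}

\begin{coro}\label{corKMT}
Under the same assumptions there are a standard Brownian motion $B$ in $\R^d$, on an extension of the probability space, and a constant $C_1$ such that for $n\ge1$ and $x\ge0$,
\[
\P\Big(\max_{j\le n}|S_j-\Sigma^{1/2}B_j|>C_1\log n+x\Big)\le C_1e^{-x/C_1}.
\]
\end{coro}

\paragraph{Remarks} We now compare these results with earlier work and point out their limits.

1. The regenerative theory of Markov additive processes assumes a minorization of the joint law of the state and the sum \cite{NeN}, or obtains one from a nonsingularity condition \cite{NiN}. No such property is assumed here, and the Example shows that none follows from ergodicity. Lalley \cite{Lal}, Berbee \cite{Ber} and Comets, Fern\'andez and Ferrari \cite{CFF} cut processes with long memory into i.i.d.\ words. This does not cut the sums of an observable of infinite range, such as a H\"older function along an orbit of the doubling map, to which Theorem \ref{thmB} applies with $\xi^0=1$. To our knowledge a representation with property (b) is new in both settings.

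2. Formula \eqref{main} resembles Gordin's decomposition into a martingale and a coboundary \cite{Gor}, with a random walk in place of the martingale. It differs from a strong approximation in that the error at time $T_k$ is independent of the approximating walk up to that time. By Corollary \ref{corLD} the walk reproduces all the limiting cumulants of $S_n$, whereas Brownian motion reproduces two.

3. For $m=1$, Corollary \ref{corKMT} is due to \cite{MR} when $d=1$ and to Bashtova and Shashkin \cite{BS} in general. For Gaussian approximation of Bernoulli shifts and dynamical systems see \cite{CDKM} and the recent preprint \cite{KMT26}; we make no claim of priority for this rate. For $d=1$ and every $m$ the corollary gives a Bernstein type bound with the exact Gaussian term,
\[
\P(|S_n|>t+C_1\log n+x)\le2e^{-t^2/(2n\Sigma)}+C_1e^{-x/C_1}.
\]

4. The function $f$ need not be bounded in Theorem \ref{thmA}. The drift criteria of \cite{AB}, applied to $1+|f|$, give the $\psi_\alpha$ integrability required in (d). However, our constants depend on the chain and on $f$ and are not explicit, so the quantitative bounds of \cite{AB,Lem} are not superseded. The proof uses the finite dimension and does not cover empirical processes. The times $T_k$ are not claimed to be stopping times, and $W_k^0$ need not be an integer.

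5. The proof starts from Bernstein's big blocks, which are independent up to a small error. Such an error cannot be neglected at any scale if an identity is wanted, so we compensate it exactly. If the step law $\vp$ of a walk has an atom at $v$, the position of the walk after its first step equal to $v$ is infinitely divisible with drift $v$. Its fractional convolution powers allow a small \emph{real} shift to be exchanged for a rare compound Poisson correction. The corrections are built from $\vp$ and in turn determine $\vp$, which leads to a fixed point equation. The borrowed ingredients are the infinite divisibility of geometric compounds \cite{SvH}, cutting at random ranges as in \cite{Lal,Ber,CFF}, Rost's description of stopping distributions \cite{Ros}, and the idea of intertwining \cite{RP}.

\paragraph{}
The paper is organized as follows. Section \ref{sec:exc} reduces Markov chains to the setting of Theorem \ref{thmB}, and Section \ref{sec:big} puts $\xi$ in a normal form. Section \ref{sec:tool} contains the main tool, an identity between measures from which the walk and the carry are read off. In Section \ref{sec:proofs} we turn this identity into a coupling, prove the theorems and corollaries, and give the Example.

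\section{The excursions of Markov chains}\label{sec:exc}

\subsection{Notation and preliminaries}

We write $D=d+1$, and $|x|$ for the $\ell^1$ norm of a vector. A finite sum of variables with $\Psi$-moments has a $\Psi$-moment, because $\Psi(t\sum_{i\le n}Y_i)\le\sum_{i\le n}\Psi(ntY_i)$. Under (A1)--(A3) the sums $\Xi_n'$ obey the invariance principle with covariance $(\E\xi^0)\Sigma$, and hence the central limit theorem along random indices $\tau_k$ with $\tau_k/k$ converging in probability to a positive constant. The same is true for stationary centered one-dependent sequences in $L^2$; see \cite[Sections 17, 20, 21]{Bil}.

We recall the split chain from \cite[Chapters 5 and 17]{MT}. One attaches to the times $km$ labels $Y_k\in\{0,1\}$ in such a way that, given the past and $X_{km}=x$,
\[
\P\big(Y_k=1,\ X_{(k+1)m}\in dy\big)=1_C(x)\,\delta\,\nu(dy).
\]
Given $x$, $y$ and the label, the $m-1$ intermediate states form a \emph{bridge}, distributed as the chain conditioned on these endpoints. Let $\sigma(0)<\sigma(1)<\ldots$ be the indices with $Y_k=1$. The $i$-th \emph{block}, $i\ge0$, consists of the $X_j$ with $m(\sigma(i)+1)\le j<m(\sigma(i+1)+1)$. It is made of a \emph{tour}, which ends at time $m\sigma(i+1)$, and a bridge. The tours are i.i.d.\ and independent of the trajectory up to time $m\sigma(0)$. Given the tours, the bridges are independent, and the law of each depends on its two endpoints only.

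Let $\zeta_i$ be the $i$-th tour together with a uniform variable which generates the following bridge. Then $\zeta_0,\zeta_1,\ldots$ are i.i.d., with law $Q_1$ say. The $i$-th block is a function of $(\zeta_i,\zeta_{i+1})$, and its length is a function of $\zeta_i$. We write $h(\zeta_i,\zeta_{i+1})$ for the sum of $(1,f(X_j))$ over this block. The space part of $h$ is $s_i$, which has mean zero.

\subsection{Cutting at bounded bridges}

The dependence of $h$ on its second argument may be unbounded. We correct this by merging blocks.

\begin{prop}\label{prop:cut}
Assume \eqref{clt}. On an extension of the probability space there are a finite time $T_0$ and an i.i.d.\ sequence $\om$ such that the trajectory from time $T_0$ on is a concatenation of segments. Each segment is a union of blocks, and the $i$-th one is a fixed function of $(\om_i,\om_{i+1})$. The sum $\xi(\om)$ of $(1,f(X_j))$ over the first segment satisfies (A1)--(A3) with the same $\Sigma$. Moreover:
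\begin{itemize}
\item[(i)] $(T_0,S_{T_0})$ is within a bounded distance of a vector independent of $\om$;
\item[(ii)] if a nonnegative function of a block has a $\Psi$-moment, then so do its sum over the blocks of a segment and its sum over the blocks preceding $T_0$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a set $I$ with $Q_1(I)>0$ on which the length of the block is constant. For $R$ large, the sets
\[
\cA=\{a\colon Q_1(z\in I\colon|h(a,z)|>R)\le Q_1(I)/4\},\qquad
\cA'=\{b\colon Q_1(z\in I\colon|h(z,b)|>R)\le Q_1(I)/4\}
\]
have positive measure. For $a\in\cA$ and $b\in\cA'$ the set $I_{ab}=\{z\in I\colon|h(a,z)|\le R,\ |h(z,b)|\le R\}$ has measure at least $Q_1(I)/2$. If $i$ is odd, $a=\zeta_{i-1}\in\cA$, $b=\zeta_{i+1}\in\cA'$ and $\zeta_i\in I_{ab}$, we \emph{mark} $i$ with probability $Q_1(I)/(2Q_1(I_{ab}))$, using independent randomness. No other index is marked. Given $\zeta_0,\ldots,\zeta_{i-1}=a$ and the earlier marks,
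\[
\P(i\mbox{ is marked},\ \zeta_{i+1}\in db,\ \zeta_i\in dz)
=\tfrac12Q_1(I)\,1_\cA(a)\,1_{\cA'}(b)\,Q_1(db)\,Q_1(dz\mid I_{ab}).
\]
Thus after a mark the sequence restarts from the law $Q_1(\cdot\mid\cA')$, independently of what precedes the marked index. The words formed by the $\zeta$'s strictly between consecutive marks are therefore i.i.d. Given the words, the marked $\zeta$'s are independent with laws $Q_1(\cdot\mid I_{ab})$.

Let $\om_k$ be the $k$-th word, $k\ge0$, together with a uniform variable which generates the marked $\zeta$ following it. The $k$-th segment consists of the blocks indexed by this word and by that mark, and $T_0$ is the starting time of segment $0$. The letter $\om_1$ enters $\xi$ only through the last two terms $h(a,z)+h(z,b)$. Their norm is at most $2R$, and their time coordinate is determined by $a$ because $z\in I$. This gives (A2) and the dependence required in (A1). The same observation at the first mark gives (i).

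We prove (ii). Let $u_i$ be the function evaluated at the $i$-th block, and let $i_*$ be the first marked index. A segment is distributed as the blocks $0,\ldots,i_*$ conditioned on the event $\zeta_0\in\cA'$, which has positive probability. So it suffices to treat $\sum_{i\le i_*}u_i$, and we may restrict the sum to one residue class $i\equiv r\pmod 8$. These $u_i$ are i.i.d. Let $r'$ be the odd number in $\{r+4,r+5\}$. The marks at the indices congruent to $r'$ are i.i.d.\ events of positive probability, independent of these $u_i$. Hence the number of terms is at most $1+Y$, where $Y$ is a geometric variable independent of the terms. The expectation of $\Psi$ at $t$ times the sum is at most $\E(\E\Psi(tu_0))^{1+Y}$. This is finite for small $t$, since $\E\Psi(tu_0)\to1$.

By (ii), $\E\xi^0<\infty$ and $\E|\xi'|^2<\infty$. The first $n$ segments contain asymptotically $n\E\xi^0/\bar\ell$ blocks, so the central limit theorem for $(s_i)$ along random indices gives $\Xi_n'/\sqrt n\Rightarrow N(0,(\E\xi^0)\Sigma)$. As the summands of $\Xi_n'$ are one-dependent and square integrable, (A3) follows.
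\end{proof}

\section{Big blocks}\label{sec:big}

From now on we work under (A1)--(A3). It is enough to prove Theorem \ref{thmB} after three operations: grouping the letters by $n$, so that $\xi$ is replaced by $\Xi_n$; adjoining an independent uniform variable to each new letter; and applying an invertible linear map of $\R^D$. We keep the notation $\om,Q,\xi,\Xi$ for the new objects. The unit vectors of the new coordinates are denoted by $v_1,\ldots,v_D$.

\begin{prop}\label{prop:normal}
There is $c=c(d)\in(0,1)$ with the following property. For all $\va\in(0,1/(8D))$ and $\eta\in(0,\va/2)$ the above operations can be performed so that
\begin{equation}\label{normal}
\xi(\om)=g(\om_0)-\beta(\om),\qquad
\beta(\om)=\beta^{(0)}(\om_0)+\sum_{\ell\ge1}\beta^{(\ell)}(\om_0,\ldots,\om_\ell),
\end{equation}
where all the $\beta^{(\ell)}$ have nonnegative coordinates and
\begin{itemize}
\item[(i)] $|\beta^{(\ell)}|=\eta^\ell$ identically for $\ell\ge1$;
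\item[(ii)] there are disjoint sets $A_1,\ldots,A_D$ of measure $p=c\va^d$ such that $g=v_j$ and $|\beta^{(0)}|\le3D\va$ on $A_j$, while $\beta^{(0)}=0$ outside these sets;
\item[(iii)] the original time coordinate is a positive multiple of the sum of the new coordinates.
\end{itemize}
\end{prop}

\begin{proof}
The vector $(\Xi_n^0/(n\E\xi^0),\,(n\E\xi^0\,\Sigma)^{-1/2}\Xi_n')$ converges in law to $(1,\Gamma)$, with $\Gamma$ standard Gaussian in $\R^d$. Fix affinely independent $w_1,\ldots,w_D\in\R^d$, and let the new $\xi$ be this vector written in the basis $v_j=((1-2D\va)^{-1},w_j)$. Then (iii) holds, and the limit law lives on the hyperplane $\sum_ix_i=1-2D\va$.

Consider the open boxes $O_j=v_j-(\va,3\va)^D$. The section of $O_j$ by the hyperplane corresponds to the values $\Gamma\in w_j-\va O$, where
\[
O=\Big\{\sum_it_iw_i\colon t\in(1,3)^D,\ \sum_it_i=2D\Big\}
\]
is a fixed bounded open subset of $\R^d$. Hence the limit law gives $O_j$ mass at least $2c\va^d$ for some $c=c(d)\in(0,1)$. So $\P(\xi\in O_j)\ge p$ for $n$ large.

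Fix a letter $o$ and put $\xi^{(\ell)}=\xi(\om_0,\ldots,\om_\ell,o,o,\ldots)$. By (A2), for $\ell\ge1$,
\[
|\xi^{(\ell)}-\xi^{(\ell-1)}|\le C_2n^{-1/2}e^{-(\ell-1)n/C_0}
\]
with $C_2$ independent of $n$ and $\ell$. For $n$ large this is at most $\eta^\ell/D$ for all $\ell\ge1$. Define
\[
\beta^{(\ell)}=\xi^{(\ell-1)}-\xi^{(\ell)}+\frac{\eta^\ell}{D}(1,\ldots,1),\qquad\ell\ge1.
\]
Its coordinates are nonnegative. Their sum is $\eta^\ell$, because by (iii) and (A1) the sum of the coordinates of $\xi$ depends on $\om_0$ only. By telescoping, $y=\xi+\sum_{\ell\ge1}\beta^{(\ell)}$ is a function of $\om_0$.

Since $\sum_{\ell\ge1}\eta^\ell<\va$, the event $\xi\in O_j$ implies $v_j-y\in[0,3\va]^D$. The latter events depend on $\om_0$ only and are disjoint for different $j$. Thanks to the adjoined uniform variable, the $j$-th of them contains a set $A_j$ of measure exactly $p$. Put $g=v_j$ on $A_j$, $g=y$ elsewhere, and $\beta^{(0)}=g-y$.
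\end{proof}

We now fix the parameters. Put
\[
q=p/2,\qquad\lambda=\log(1/q)\ge1,\qquad b=\sum_{\ell\ge1}\eta^\ell,\qquad a=3D\va+b,\qquad\gamma=\E|\beta|/q .
\]
Note that $|\beta|=|\beta^{(0)}(\om_0)|+b$ depends on $\om_0$ only, that $|\beta|\le a$, and that $\gamma\le6D^2\va+b/q$. Since $\lambda\va\to0$ as $\va\to0$, we can choose first $\va$ and then $\eta$ so small that
\begin{equation}\label{par1}
D(\lambda+1)a\le\tfrac12,\qquad D(\lambda+1)\gamma\le\tfrac1{32}.
\end{equation}
Next let $K_{i,\ell}$, $i\ge0$, $\ell\ge1$, be independent Poisson variables with means $\lambda\eta^\ell$, and set
\begin{equation}\label{defN}
L_i=\sum_{\ell\ge1}\ell K_{i,\ell},\qquad N=\min\{n\ge1\colon L_0+\ldots+L_{n-1}<n\}.
\end{equation}
Markov's inequality gives $\P(N>n)\le(\E(8D)^{L_0}/(8D))^n$. As $\eta\to0$ we have $\E(8D)^{L_0}\to1$ and $\P(N=1)\to1$. Taking $\eta$ small enough, we may thus also assume that
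\begin{equation}\label{par2}
\P(N>n)\le(4D)^{-n}\quad(n\ge0),\qquad\E N\le1+q/8 .
\end{equation}
For $i<N$ we have $L_0+\ldots+L_{i-1}\ge i$. Consequently
\begin{equation}\label{cut}
\sum_{i<N}\sum_{\ell\ge1}K_{i,\ell}\le N-1,\qquad i+L_i\le N-1\quad\mbox{for }i<N .
\end{equation}

\section{The main tool. An identity for the transfer operator}\label{sec:tool}

In this section products of finite signed measures on $\R^D$ are convolutions, $1$ stands for $\delta_0$, and inequalities between measures are setwise. A \emph{kernel} is a measurable family $\kappa(\om)$ of such measures, and
\[
(\cL\kappa)(\om)=\int\delta_{\xi(y\om)}\,\kappa(y\om)\,Q(dy),
\]
where $y\om$ is the sequence $\om$ preceded by the letter $y$. The operator $\cL$ commutes with convolution by a fixed measure.

Call a finite positive measure \emph{tame} if, for every $\Psi$ and every seminorm such that $\|\xi\|$ has a $\Psi$-moment, it integrates $\Psi(t\|x\|)$ for some $t>0$. Sums and products of tame measures are tame. So is a power series with nonnegative coefficients in a tame measure whose mass is smaller than the radius of convergence. Indeed, the integral of $\Psi(t\|x\|)$ is submultiplicative under convolution and tends to the mass as $t\to0$.

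\begin{prop}\label{prop:main}
There are tame probability measures $\vp,\rho$, a tame measure $\bar\kappa$, a kernel $\mu$ of probability measures and a kernel $\kappa$ such that
\begin{equation}\label{identity}
\mu+\cL\kappa=\kappa+\vp\mu,
\end{equation}
and $\rho/2\le\mu(\om)\le2\rho$, $0\le\kappa(\om)\le\bar\kappa$ for all $\om$. The original time coordinate is at least $1$ almost everywhere with respect to $\vp$.
\end{prop}

The measure $\vp$ will be the law of $W_1$, and $\mu(\om)$ will be the conditional law of the carry.

\subsection{Compensated shifts}

Let $\cP$ be the set of probability measures $\vp\ge q\sum_j\delta_{v_j}$. For $\vp\in\cP$ define
\[
\Pi_j=\sum_{k\ge1}\frac1k(\vp-q\delta_{v_j})^k,\qquad
\Gamma_j=\sum_{k\ge0}(\vp-q\delta_{v_j})^k=\exp\Pi_j,\qquad\Pi=\sum_j\Pi_j .
\]
The measures $\Pi_j$ and $\Gamma_j$ are positive, with masses $\lambda$ and $1/q$. For $x\in\R_+^D$ consider the probability measures
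\[
\CP_x=\exp\Big(\sum_jx_j(\Pi_j-\lambda)\Big),\qquad Z_x=\delta_x\CP_x .
\]
The first is compound Poisson, and $Z_{x+x'}=Z_xZ_{x'}$. Put
\[
I_j(t)=\int_0^tZ_{sv_j}\,ds,\qquad J_j=I_j(1),\qquad J=J_1\cdots J_D .
\]
The next lemma says that, after smoothing by $J$, the measure $1-Z_x$ is divisible by $1-\vp$.

\begin{lema}\label{lem:div}
For $x\in\R_+^D$ we have $J(1-Z_x)=(1-\vp)M_x$, where
\[
M_x=\sum_{j=1}^DZ_{x_1v_1+\ldots+x_{j-1}v_{j-1}}\,I_j(x_j)\,\Gamma_j\prod_{i\ne j}J_i
\]
is a positive measure of mass $|x|/q$.
\end{lema}

\begin{proof}
Since $e^{-\lambda}=q$, we have $Z_{v_j}=q\delta_{v_j}\Gamma_j$. As $(1-\vp+q\delta_{v_j})\Gamma_j=1$, it follows that $1-Z_{v_j}=(1-\vp)\Gamma_j$. By the semigroup property,
\[
J_j(1-Z_{tv_j})=I_j(1)+I_j(t)-I_j(1+t)=I_j(t)(1-Z_{v_j})=(1-\vp)I_j(t)\Gamma_j .
\]
It remains to write $1-Z_x=\sum_jZ_{x_1v_1+\ldots+x_{j-1}v_{j-1}}(1-Z_{x_jv_j})$.
\end{proof}

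Let $\chi$ be the probability measure with density $2^{-D}e^{-|x|}$. It satisfies $e^{-|x|}\chi\le\chi\delta_x\le e^{|x|}\chi$. It is tame, because $\Psi(s)\le\Psi(1)^{s+1}$.

\begin{lema}\label{lem:maj}
Let $V=e^a\exp(a\Pi)\sum_j\Gamma_j$. The mass of $V$ is at most $2D/q$, and for $x\in\R_+^D$ with $|x|\le a$,
\[
\chi\,\delta_{-x}M_x\le2(\lambda+1)|x|\;\chi JV .
\]
\end{lema}

\begin{proof}
The mass is $e^{a(1+D\lambda)}D/q\le2D/q$ by \eqref{par1}. The $j$-th term of $\delta_{-x}M_x$ is
\[
\Gamma_j\prod_{i\ne j}J_i\int_0^{x_j}\delta_{x(s)-x}\,\CP_{x(s)}\,ds,\qquad
x(s)=x_1v_1+\ldots+x_{j-1}v_{j-1}+sv_j .
\]
Here $|x(s)-x|\le a$ and $\CP_{x(s)}\le\exp(a\Pi)$. So the convolution of this term with $\chi$ is at most $|x|e^a\exp(a\Pi)\Gamma_j\,\chi\prod_{i\ne j}J_i$. The missing factor $J_j$ is restored by
\[
\chi J_j\ge\chi\int_0^1e^{-\lambda s}\delta_{sv_j}\,ds\ge\chi\int_0^1e^{-(\lambda+1)s}\,ds\ge\frac{\chi}{2(\lambda+1)} .\qedhere
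\]
\end{proof}

\subsection{The random walk}

Fix $\vp\in\cP$. Given $\om$, we define conditionally independent \emph{modified steps} $\tilde\xi_0,\tilde\xi_1,\ldots$ as follows. For every \emph{level} $\ell\ge0$ draw a Poisson number $K_{i,\ell}$, with mean $\lambda|\beta^{(\ell)}|$, of independent \emph{jumps} with law
\begin{equation}\label{jump}
\frac1{\lambda|\beta^{(\ell)}|}\sum_j\beta^{(\ell)}_j\Pi_j ,
\end{equation}
where $\beta^{(\ell)}$ is evaluated at $\vt^i\om$. Let $\tilde\xi_i$ be $g(\om_i)$ plus the sum of the jumps of all levels. By \eqref{normal}, its conditional law is
\begin{equation}\label{steplaw}
\delta_g\CP_\beta=\delta_\xi Z_\beta,\quad\mbox{evaluated at }\vt^i\om .
\end{equation}
By Proposition \ref{prop:normal}(i), the counts $K_{i,\ell}$ with $\ell\ge1$ are independent of $\om$ and are distributed as in Section \ref{sec:big}. They define $N$ through \eqref{defN}. Let $\Phi(\vp)$ be the law of $\tilde\xi_0+\ldots+\tilde\xi_{N-1}$.

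\begin{lema}\label{lem:fix}
The map $\Phi$ has a fixed point $\vp\in\cP$. It is tame, and it is carried by the set where the original time coordinate is at least $1$.
\end{lema}

\begin{proof}
If $\om_0\in A_j$ and step $0$ has no jump, then $N=1$ and $\tilde\xi_0=v_j$. This has probability at least $pe^{-\lambda a}\ge q$, so $\Phi$ maps $\cP$ into itself.

Let $\vp,\psi\in\cP$. Then
\[
\|\Pi_j(\vp)-\Pi_j(\psi)\|_\TV\le\sum_{k\ge1}(1-q)^{k-1}\|\vp-\psi\|_\TV=\|\vp-\psi\|_\TV/q .
\]
Hence the two versions of \eqref{jump} are at distance at most $\|\vp-\psi\|_\TV/(q\lambda)$. The joint law of $\om$ and all the counts does not depend on $\vp$. The event $\{N>i\}$ is independent of $\om$ and of the counts of step $i$, so the expected number of jumps in the first $N$ steps is $\lambda\E|\beta|\,\E N$. Conditioning on $\om$ and the counts, we get
\[
\|\Phi(\vp)-\Phi(\psi)\|_\TV\le\gamma\,\E N\,\|\vp-\psi\|_\TV .
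\]
By \eqref{par1} and \eqref{par2}, $\gamma\E N\le1/2$. So the iterates of $\vp_0=D^{-1}\sum_j\delta_{v_j}$ converge in total variation to a fixed point.

By Proposition \ref{prop:normal}(iii), the time coordinate of $g=\xi+\beta$ is at least $1$. The $v_j$ are values of $g$. So all the iterates, and their limit, are carried by the stated set.

To prove tameness, suppose that $\|\xi\|$ has a $\Psi$-moment. Then so does $\|g\|$. Put $w(x)=\Psi(t\|x\|)$ and let $0<r<q/2$. If $\psi\in\cP$ and $\int w\,d\psi\le1+r$, then, since $w\ge1$,
\[
\int w\,d\Pi_j(\psi)\le\log\frac1{q-r}\le\lambda u,\qquad u=1+\frac{2r}{q\lambda}.
\]
Thus every jump has $w$-expectation at most $u$. By \eqref{cut} there are at most $N-1$ jumps of positive level in the first $N$ steps. The jumps of level $0$ in step $i$ contribute a factor at most $\exp(\lambda(u-1)|\beta^{(0)}(\om_i)|)$. As $N$ is independent of $\om$,
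\begin{equation}\label{uz}
\int w\,d\Phi(\psi)\le\E\big(u^{N-1}z^N\big),\qquad z=\int w(g)\,e^{2r|\beta^{(0)}|/q}\,dQ .
\end{equation}
As $t\to0$, $z$ tends to $z_r=\int e^{2r|\beta^{(0)}|/q}\,dQ$. The function $r\mapsto\E(u^{N-1}z_r^N)$ is finite and smooth near $0$ by \eqref{par2}. It equals $1$ at $0$, and its derivative there is at most
\[
\frac{2(\E N-1)}{q\lambda}+2\gamma\E N\le\frac14+4\gamma<1 .
\]
So for all small $r$, and then all small $t$, the right hand side of \eqref{uz} is at most $1+r$, and also $\int w\,d\vp_0\le1+r$. By induction all the iterates satisfy this bound. By Fatou's lemma so does the fixed point.
\end{proof}

\subsection{The carry}

From now on $\vp$ is the fixed point. Then $\Pi_j,\Gamma_j,V$ are tame. So is $J$, because $Z_{sv_j}\le\delta_{sv_j}\Gamma_j$ for $s\in[0,1]$.

For $n\ge0$ and a fixed $\om$, run the construction of the modified steps on the sequence $y_0\ldots y_{n-1}\om$, where the $y_i$ are independent with law $Q$. Put
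\[
U_n(\om)=\P(\tilde\xi_0+\ldots+\tilde\xi_{n-1}\in\cdot\,,\ N>n),\qquad U=\sum_{n\ge0}U_n .
\]
The mass of $U(\om)$ is $\E N$ for every $\om$.

\begin{lema}\label{lem:green}
We have $U-\cL(Z_\beta U)=1-\vp$. There is a tame measure $\bar U$ of mass at most $2$ such that $U(\om)\le\bar U$ for all $\om$.
\end{lema}

\begin{proof}
Define $\vp^{(n)}$ like $U_n$, with the event $\{N=n\}$ in place of $\{N>n\}$. On this event a jump of level $\ell$ in a step $i<n$ satisfies $i+\ell\le n-1$, by \eqref{cut}. So its law depends on $y_0,\ldots,y_{n-1}$ only. Therefore $\vp^{(n)}$ does not depend on $\om$, and $\sum_{n\ge1}\vp^{(n)}=\Phi(\vp)=\vp$. The event $\{N>n\}$ is determined by the steps before $n$, so \eqref{steplaw} gives
\[
\cL(Z_\beta U_n)=U_{n+1}+\vp^{(n+1)} .
\]
Summing over $n\ge0$ and using $U_0=1$, we obtain the identity.

The law \eqref{jump} is at most $D$ times the probability measure $\Pi/(D\lambda)$. In the definition of $U$, replace the law of every jump of positive level by this upper bound. We obtain a measure $\bar U\ge U(\om)$ which does not depend on $\om$. By \eqref{cut} and \eqref{par2} its mass is at most
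\[
\E(ND^{N-1})\le\sum_{k\ge1}k4^{1-k}<2 .
\]
In the notation of \eqref{uz}, $\int w\,d\bar U\le\E(N(Duz)^{N-1})$. This is finite when $r$ and $t$ are so small that $uz<4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:green}, $U-\cL U=1-\vp-\cL((1-Z_\beta)U)$. We multiply by $J$ and apply Lemma \ref{lem:div} to get
\begin{equation}\label{signed}
JU-\cL(JU)=(1-\vp)(J-\Delta),\qquad\Delta=\cL(M_\beta U).
\end{equation}
Since $|\beta|$ depends on the first letter only, the positive measure $\Delta(\om)$ has mass $\gamma\E N\le1/2$, the same for all $\om$.

The kernel $J-\Delta$ need not be positive, and we correct this by one more convolution. Write $\delta_\xi=\delta_g\delta_{-\beta}$. Lemmas \ref{lem:maj} and \ref{lem:green} give, for all $\om$,
\[
\chi\Delta(\om)\le\chi J\Theta,\qquad\Theta=2(\lambda+1)\,V\,\bar U\int|\beta|\,\delta_g\,dQ .
\]
The measure $\Theta$ is tame. By \eqref{par1} its mass is at most
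\[
2(\lambda+1)\cdot\frac{2D}q\cdot2\cdot q\gamma=8D(\lambda+1)\gamma\le\frac14 .
\]
Let $H$ be the probability measure proportional to $\chi\sum_{k\ge0}(2\Theta)^k$. It is tame and satisfies $2\Theta H\le H$. Therefore
\[
0\le H\Delta(\om)\le HJ\Theta\le\tfrac12HJ .
\]
Put
\[
\rho=HJ,\qquad\mu=\frac{H(J-\Delta)}{1-\gamma\E N},\qquad\kappa=\frac{\rho\,U}{1-\gamma\E N},\qquad\bar\kappa=2\rho\,\bar U .
\]
Then $\mu(\om)$ is a probability measure lying between $\rho/2$ and $2\rho$, and $0\le\kappa(\om)\le\bar\kappa$. Multiplying \eqref{signed} by $H/(1-\gamma\E N)$ gives $\kappa-\cL\kappa=(1-\vp)\mu$, which is \eqref{identity}.
\end{proof}

\section{Exact regeneration for additive functionals}\label{sec:proofs}

\subsection{The coupling}

The following lemma is a discrete form of Rost's embedding \cite{Ros}. We include its short proof.

\begin{lema}\label{lem:stop}
Let $F$ be a measurable map of a measurable space into itself. Let $\mu,\mu'$ be probability measures and $\kappa$ a finite positive measure with $\mu+F_*\kappa=\kappa+\mu'$. If $Y$ has law $\mu$, then on an extension of the probability space there is a finite random index $\tau\ge0$ such that $F^\tau(Y)$ has law $\mu'$ and $\E\sum_{i<\tau}\delta_{F^i(Y)}\le\kappa$.
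\end{lema}

\begin{proof}
Let $u=d\kappa/d(\kappa+\mu')$. At each point $y$ of the orbit, continue with probability $u(y)$ and stop otherwise. The laws $\mu_i$ of $F^i(Y)$ on $\{\tau\ge i\}$ satisfy $\mu_0=\mu$ and $\mu_{i+1}=F_*(u\mu_i)$. If $\sum_{i\le n}\mu_i\le\kappa+\mu'$, then
\[
\sum_{i\le n+1}\mu_i\le\mu+F_*\kappa=\kappa+\mu' .
\]
So by induction $\sum_i\mu_i\le\kappa+\mu'$. In particular $\tau<\infty$ a.s., and the occupation measure $u\sum_i\mu_i$ is at most $\kappa$. The law $(1-u)\sum_i\mu_i$ of $F^\tau(Y)$ is at most $\mu'$, hence equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Identify a kernel $\kappa$ with the measure $Q^{\otimes\N}(d\om)\,\kappa(\om)(dx)$. Then $\cL\kappa=F_*\kappa$ for the map $F(\om,x)=(\vt\om,x+\xi(\om))$. Given $\om$, draw $e_0$ from $\mu(\om)$. By \eqref{identity} and Lemma \ref{lem:stop} there is $\tau_1$ such that $(\vt^{\tau_1}\om,\,e_0+\Xi_{\tau_1})$ has law $\vp\mu$. By disintegration we can write, on a further extension,
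\[
e_0+\Xi_{\tau_1}=W_1+e_1,
\]
where $W_1$ has law $\vp$ and is independent of the pair $(\vt^{\tau_1}\om,e_1)$, which has law $\mu$.

We repeat this step starting from $(\vt^{\tau_1}\om,e_1)$, with fresh auxiliary randomness, and so on. If $(\vt^{\tau_k}\om,e_k)$ has law $\mu$ and is independent of $(W_1,\ldots,W_k)$, then the whole next step is independent of $(W_1,\ldots,W_k)$ and is distributed as the first one. By induction the $W_k$ are i.i.d., (b) and (c) hold, and
\begin{equation}\label{sum}
e_0+\Xi_{\tau_k}=W_1+\ldots+W_k+e_k .
\end{equation}

We now return to the original linear coordinates, keeping the grouped letters. Since $W_k^0\ge1$ and the $e_k$ are identically distributed, \eqref{sum} shows that $\tau_k\to\infty$.

The moment assertions for $W_1$ and $e_0$ follow from the tameness of $\vp$ and $\rho$. Let $\bar G$ be the sum of the values of $G$ over one group of letters; it has a $\Psi$-moment. The maximum in the statement is at most
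\[
\|e_0\|+\max_{i<\tau_1}\big(\|e_0+\Xi_i\|+\bar G(\vt^i\om)\big).
\]
By the occupation bound of Lemma \ref{lem:stop}, for small $t$,
\begin{equation}\label{occ}
\E\sum_{i<\tau_1}\Psi(t\|e_0+\Xi_i\|)\,\Psi(t\bar G(\vt^i\om))\le\E\Psi(t\bar G)\int\Psi(t\|x\|)\,\bar\kappa(dx)<\infty .
\end{equation}
So this maximum has a $\Psi$-moment as well.

It remains to finish (a). Applying what we have proved to the seminorms $|x^0|$ and $|x'|$, we get $\E W_1^0<\infty$ and $\E|W_1'|^2<\infty$. The time coordinate of \eqref{sum} gives $\tau_k/k\to\E W_1^0/\E\xi^0$ in probability. Hence $\Xi_{\tau_k}'/\sqrt k\Rightarrow N(0,(\E W_1^0)\Sigma)$. By \eqref{sum}, $(W_1'+\ldots+W_k')/\sqrt k$ has the same limit, which identifies the mean and the covariance of $W_1'$.
\end{proof}

\subsection{Markov chains}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB} to the function $\xi$ of Proposition \ref{prop:cut}, and put $T_k=T_0+\Xi^0_{\tau_k}$. The trajectory from time $T_k$ on is a fixed function of $\vt^{\tau_k}\om$, so \eqref{main} and (a)--(c) follow. For (d), let $G$ be the sum of $\|(1,f(X_j))\|$ over the first segment, and use Proposition \ref{prop:cut}(ii).
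\end{proof}

For a stationary geometrically ergodic chain, the splitting can be chosen so that $\sigma(0)$ and the length of a block have exponential moments \cite[Chapter 15]{MT}. If $f$ is bounded, it follows that \eqref{clt} holds whenever $\Sigma$ is nonsingular. It also follows that $T_0$, $|\xi|$, $|W_1|$, $|e_0|$ have exponential moments, and so does the measure $\bar\kappa$.

\begin{proof}[Proof of Corollary \ref{corLD}]
We use the grouped letters and the original linear coordinates. Let $z=(-s,\theta)$ be close to $0$, and write $\hat\vp(z)=\int e^{z\cdot x}\vp(dx)$, and similarly $\hat\rho(z)$.

Consider the vector $(T_0,S_{T_0})$, the vector $\Xi_i$, and the part of the trajectory which corresponds to the letter $\om_i$. The first is within a bounded distance of a vector independent of $\om$. By (A2) the second is within a bounded distance, uniformly in $i$, of a function of $\om_0,\ldots,\om_{i-1}$. The third is a function of $\vt^i\om$. Since $T_0$ and $\xi^0$ have exponential moments, the two series
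\[
\sum_{n\ge0}e^{-sn}\E e^{\theta\cdot S_n}\qquad\mbox{and}\qquad\sum_{i\ge0}\E e^{z\cdot\Xi_i}
\]
converge or diverge together. By (c), the second one multiplied by $\hat\rho(z)$ is within a factor $2$ of $\sum_i\E e^{z\cdot(e_0+\Xi_i)}$. We split the latter sum according to $\tau_k\le i<\tau_{k+1}$. By \eqref{sum} and the independence of the next step from $W_1,\ldots,W_k$,
\[
\sum_{i\ge0}\E e^{z\cdot(e_0+\Xi_i)}=\sum_{k\ge0}\hat\vp(z)^k\cdot\E\sum_{i<\tau_1}e^{z\cdot(e_0+\Xi_i)} .
\]
The last factor is positive, and it is finite by \eqref{occ}. So the series converge if and only if $\hat\vp(z)<1$.

The first series converges for $s>\Lambda(\theta)$ and diverges for $s<\Lambda(\theta)$, and $\Lambda(\theta)\to0$ as $\theta\to0$ because $f$ is bounded. By the continuity of $\hat\vp$ near $0$ we conclude that $\hat\vp(-\Lambda(\theta),\theta)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corKMT}]
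Let $k(t)=\max\{k\colon W_1^0+\ldots+W_k^0\le t\}$ and $Y(t)=W_1'+\ldots+W_{k(t)}'$. We use the following result of Bashtova and Shashkin \cite[Corollary 1]{BS}. If the $W_k$ are i.i.d.\ with exponential moments, $W_1^0>0$ and $\E W_1'=0$, they can be coupled with a Brownian motion $B$ so that for some constants $c_1,c_2,c_3>0$ and all $t\ge1$, $x>0$,
\[
\P\Big(\sup_{s\le t}|Y(s)-\Sigma^{1/2}B_s|\ge c_1\log t+x\Big)\le c_2e^{-c_3x},\qquad\Sigma=\Cov W_1'/\E W_1^0 .
\]
By (a) this is our $\Sigma$. We realize $B$ on an extension of our space by drawing it from its conditional law given $(W_k)$.

Let $j\le n$ and $k=k(j)$; then $k\le n$ since $W_i^0\ge1$. Summing \eqref{main}, we get
\[
|j-T_k|\le T_0+W_{k+1}^0+|e_0|+|e_k|,\qquad
|S_j-Y(j)|\le\sup|f|\,\big(|j-T_k|+T_0\big)+|e_0|+|e_k| .
\]
So $\max_{j\le n}|S_j-Y(j)|$ is at most a constant times $T_0+\max_{k\le n}(|e_k|+W_{k+1}^0)$. These variables have uniformly bounded exponential moments, and a union bound ends the proof.
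\end{proof}

\paragraph{Example} We show that the carry cannot be omitted from \eqref{main}. Let $Y_0,Y_1,\ldots$ be independent and uniform on $[0,1]$, and let $X_n=(Y_n,Y_{n+1})$. This chain satisfies $P^2(x,\cdot)=\pi$ for every $x$. There is a bounded perfect set of real numbers which is linearly independent over the rationals \cite{vN}. Let $h$ be a Borel injection of $[0,1]^2$ into this set, and let $f=h-\pi h$.

The asymptotic variance is positive. Otherwise $f(a,b)=u(b)-u(a)$ almost everywhere for some $u$, so that $h(a,b)+h(a',b')=h(a,b')+h(a',b)$ for almost all $a,b,a',b'$, which contradicts linear independence. Thus Theorem \ref{thmA} and both corollaries apply.

Now let $T_0<T_1<T_2$ be arbitrary random times. The vector $(T_1-T_0,S_{T_1}-S_{T_0})$ determines the sum of $h(Y_i,Y_{i+1})$ over $T_0\le i<T_1$, and hence the set of these pairs. The $Y_i$ are a.s.\ distinct, so the vector determines $Y_{T_1}$ as the only number which occurs as a second entry but not as a first one. The dependence is measurable, since injective Borel maps have Borel inverses. In the same way $(T_2-T_1,S_{T_2}-S_{T_1})$ determines $Y_{T_1}$. If the two vectors were independent, $Y_{T_1}$ would be a.s.\ equal to a constant. This is impossible, because a.s.\ no $Y_i$ takes a prescribed value.

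\end{document}
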